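# Short proofs of the generation theorems for II₁ factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the main results of Dykema, Sinclair, Smith and White on Shen's generator invariant: the generation theorem, its partial converse, the scaling formula, and the identity $\mathcal G_{\rm sa}=2\mathcal G$. We then give an elementary proof of OpenAI's recent theorem that every separable II₁ factor is singly generated, so that the invariant vanishes. It uses no ultrapowers, free independence or irreducible subfactors. Its key step rests on the fact that two lines in a finite plane meet at most once.

## 1. Introduction

Let $M$ be a II₁ factor with normalized trace $\tau$, and let $M_t$ be its amplification by $t>0$. A *partition* is a finite set of nonzero orthogonal projections with sum $1$. For a finite set $X\subset M$ and a partition $P$, put
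$$
\mathcal I(X;P)=\sum_{x\in X}\ \sum_{\substack{p,q\in P\\ pxq\ne0}}\tau(p)\tau(q).
$$
Shen's invariant $\mathcal G(M)$, as formulated in [DSSW], is the infimum of $\mathcal I(X;P)$ over all finite generating sets $X$ and all partitions $P$. Requiring the elements of $X$ to be self-adjoint defines $\mathcal G_{\rm sa}(M)$. An empty infimum is $\infty$.

Generation always means generation as a von Neumann algebra. It does not matter whether the unit is adjoined, since $M$ has no ideal of codimension one.

**Theorem A** (Dykema–Sinclair–Smith–White). *Let $M$ be a II₁ factor and $n\ge1$ an integer.*

1. *If $\mathcal G(M)<n/2$, then $M$ is generated by $n+1$ self-adjoint elements.*
2. *If $M$ is generated by $n+1$ self-adjoint elements, then $\mathcal G(M)\le n/2$.*
3. *$\mathcal G(M_t)=t^{-2}\mathcal G(M)$ for every $t>0$.*
4. *$\mathcal G_{\rm sa}(M)=2\mathcal G(M)$.*

This has recently been strengthened as follows.

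**Theorem B** (OpenAI). *Every II₁ factor $M$ with separable predual is generated by two self-adjoint elements, and $\mathcal G(M)=\mathcal G_{\rm sa}(M)=0$.*

### Known proofs

Shen [S] proved that $\mathcal G(M)<1/4$ implies single generation, and remarked that $\mathcal G(M)<1/2$ suffices. Theorem A consists of Theorems 3.1, 4.5, 5.5 and Corollary 5.7 of [DSSW]. Popa [P] later gave a short treatment of how the number of generators behaves under amplification. He showed that $M$ has $n$ self-adjoint generators if and only if $M_{1/k}$ has $(n-1)k^2+1$.

The only previous proof of Theorem B that I know is in [O]. It works in an ultrapower. It uses Popa's free-independence theorem, Popa's theorem on irreducible hyperfinite subfactors, and Haagerup's inequality to control all the higher-order terms in a long product of exponentials.

### What is new

The statements are known, and the contribution is the two proofs.

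**Section 2 is by itself a complete proof of Theorem A.** We show directly that $\mathcal G(M)=\limsup_{s\to0}s^2g(M_s)$, where $g$ is the least number of generators. The version with $s=1/k$ is deduced in [DSSW, Corollary 5.11] from their main theorems. Proving it first, for real $s$, makes scaling a change of variable and gives the self-adjoint case at the same time. This removes the following steps of [DSSW]:

- the refinement and equal-trace approximation lemmas (2.5, 2.6);
- the three amplification lemmas (4.1, 4.3, 4.4) and the passage from rational to real $t$;
- the separate comparison of $\mathcal G$ with $\mathcal G_{\rm sa}$ (5.4, 5.5).

The two operations we use are classical. One cuts generators down to a corner, as in [BDJ, §5]. The other packs generators into matrices, as in [DP, W, S, DSSW].

**Section 3 proves Theorem B from textbook facts.** Two ideas are due to [O]: a small perturbation can accumulate along a long word, and a fixed positive correlation suffices by semicontinuity and Baire's theorem. The new idea is to perturb the *entries of a matrix* at random and multiply them along the *lines of a finite plane* (Lemma 1). Ordinary independence then replaces freeness, and no series has to be estimated.

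## 2. Proof of Theorem A

Let $g(M)\in\mathbb N\cup\{\infty\}$ be the least number of generators of $M$, and put
$$
\gamma(M)=\limsup_{s\to0^+}s^2g(M_s).
$$

**Cutting.** Fix a finite generating set $X$ and a partition $P$, and let $0<s<\min_{p\in P}\tau(p)$. Split each $p\in P$ into $\lceil\tau(p)/s\rceil$ projections, all of trace $s$ except possibly one of smaller trace. List all the pieces as $f_1,\dots,f_r$, with $\tau(f_1)=s$. Choose partial isometries $v_i$ with
$$
v_iv_i^*=f_i,\qquad v_i^*v_i\le f_1,\qquad v_1=f_1 .
$$

The elements $v_i^*xv_j$, $x\in X$, generate $f_1Mf_1\cong M_s$. Indeed, let $w$ be a word in $X\cup X^*$. Inserting $1=\sum_i v_iv_i^*$ between its letters writes $f_1wf_1$ as a polynomial in these elements and their adjoints.

If $f_i\le p$, $f_j\le q$ and $pxq=0$, then $v_i^*xv_j=0$. Hence, as $s\to0$,
$$
g(M_s)\le\sum_{x\in X}\sum_{pxq\ne0}\Big\lceil\frac{\tau(p)}s\Big\rceil\Big\lceil\frac{\tau(q)}s\Big\rceil=s^{-2}\,\mathcal I(X;P)+O(s^{-1}).
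$$
If the elements of $X$ are self-adjoint, only the indices $i\le j$ are needed, which halves the leading term. Taking infima over $X$ and $P$ gives
$$
\gamma(M)\le\mathcal G(M),\qquad 2\gamma(M)\le\mathcal G_{\rm sa}(M).\tag{1}
$$

**Packing.** For $k\ge2$ write $M=\mathbb M_k(Q)$ with $Q\cong M_{1/k}$. Suppose that $m=g(Q)$ is finite, and let $n$ be any integer with
$$
m+k\le n\,k(k-1)/2.\tag{2}
$$
Form $n$ strictly upper triangular matrices $y_1,\dots,y_n$ as follows. Put $1$'s on the superdiagonal of $y_1$, put $m$ generators of $Q$ in any $m$ of the remaining positions, and put $0$ elsewhere. There is room by (2). Let $d=\operatorname{diag}(1,\dots,k)$.

Each of the sets
$$
\{d,y_1,\dots,y_n\},\qquad\{d,\ y_1+y_1^*,\ \dots,\ y_n+y_n^*\}\tag{3}
$$
generates $M$. Indeed, $d$ yields the diagonal matrix units, the superdiagonal of $y_1$ then yields all matrix units, and these extract the generators of $Q$.

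The two sets have at most $m+2k$ and $2m+3k$ nonzero entries, respectively. Using the diagonal partition, we get
$$
\mathcal G(M)\le\frac{g(M_{1/k})+2k}{k^2},\qquad
\mathcal G_{\rm sa}(M)\le\frac{2g(M_{1/k})+3k}{k^2}.
$$
These bounds hold trivially when $g(M_{1/k})=\infty$. Letting $k\to\infty$ and using (1), we obtain
$$
\mathcal G(M)=\gamma(M)=\tfrac12\,\mathcal G_{\rm sa}(M).\tag{4}
$$

**Conclusion.** Part 4 is contained in (4). Part 3 follows because $(M_t)_s\cong M_{ts}$ gives $\gamma(M_t)=t^{-2}\gamma(M)$.

For part 1, if $\gamma(M)<n/2$, then (2) holds with this $n$ for all large $k$. The second set in (3) then gives $n+1$ self-adjoint generators.

For part 2, let $x_0,\dots,x_n$ be self-adjoint generators. As in [DSSW], take a maximal abelian $*$-subalgebra containing $x_0$. It is diffuse, so it contains a partition $P$ into $k$ projections of trace $1/k$. Then $x_0$ contributes at most $1/k$ to $\mathcal I(\{x_0,\dots,x_n\};P)$, and each other $x_i$ contributes at most $1$. Letting $k\to\infty$ gives $2\mathcal G(M)=\mathcal G_{\rm sa}(M)\le n$. ∎

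## 3. Proof of Theorem B

Write $\|x\|_r=\tau(|x|^r)^{1/r}$, and $\|x\|$ for the operator norm. The trace-preserving conditional expectation onto a von Neumann subalgebra $N$ is $E_N$. Probabilistic expectation is $\mathbb E$. We use two standard facts about a II₁ factor: every element has the form $u|x|$ with $u$ unitary, and the unit ball is complete for $\|\cdot\|_2$.

In the two lemmas below, $Q$ is a II₁ factor and $F$ is a field with $n$ elements. Let $\mathcal L$ be the set of the $n^2$ non-vertical lines in $F^2$. Each line has $n$ points, each point lies on $n$ of these lines, and distinct lines share at most one point. Fix an order on each line; products along a line are taken in that order. We write $\operatorname{avg}_\ell$ for the average over $\ell\in\mathcal L$.

### 3.1. Products along lines

**Lemma 1.** *Let $u_p$ $(p\in F^2)$ and $v_\ell$ $(\ell\in\mathcal L)$ be unitaries in $Q$. On a finite probability space there are random unitaries $u'_p\in Q$ and events $A_\ell$ of probability $1/20$ such that, with $w_\ell=\prod_{p\in\ell}u'_p$,*
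$$
\|\mathbb E u'_p-u_p\|\le\frac1{2n},\qquad
\big\|\mathbb E[w_\ell\mid A_\ell]-v_\ell\big\|\le\frac12
\qquad\text{for all }p,\ell.
$$

*Proof.* First consider one line $\ell=(p_1,\dots,p_n)$. Put $a_0=1$ and $a_k=u_{p_1}\cdots u_{p_k}$. Write $v_\ell a_n^*=e^{ih}$ with $h=h^*\in Q$ and $\|h\|\le\pi$, and set
$$
s_{\ell,p_k}=a_{k-1}^*\,e^{ih/n}\,a_{k-1}.
$$
Since $s_{\ell,p_k}u_{p_k}=a_{k-1}^*e^{ih/n}a_k$, the product telescopes:
$$
\prod_{p\in\ell}(s_{\ell,p}u_p)=e^{ih}a_n=v_\ell.\tag{5}
$$

Now let $\varepsilon_\ell$, $\ell\in\mathcal L$, be independent random variables taking the values $1,-1,0$ with probabilities $\frac1{20},\frac1{20},\frac9{10}$. Define
$$
u'_p=\Big(\prod_{\ell\ni p}s_{\ell,p}^{\,\varepsilon_\ell}\Big)u_p,\qquad A_\ell=\{\varepsilon_\ell=1\},
$$
with the product in any fixed order. Each random factor satisfies
$$
\big\|1-\mathbb E\,s_{\ell,p}^{\,\varepsilon_\ell}\big\|\le\frac{1-\cos(\pi/n)}{10}\le\frac{\pi^2}{20n^2}\le\frac1{2n^2}.
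$$

Consider a product of fixed unitaries and $m$ such random factors belonging to *distinct* lines. By independence, its expectation is obtained by replacing each random factor by its mean. These means are contractions. So the expectation is within $m/(2n^2)$, in norm, of the product with the random factors deleted.

Applied to $u'_p$, with $m=n$, this gives the first estimate.

For the second, condition on $\varepsilon_\ell=1$. The remaining $n(n-1)$ random factors of $w_\ell$ belong to distinct lines, because every other line meets $\ell$ at most once. Deleting them leaves $v_\ell$, by (5). ∎

### 3.2. Mixing the entries of a matrix

Pairing an element with unitaries detects its $1$-norm, so we need to pass from $2$-norms to $1$-norms. We use the standard fourth-moment argument for Khintchine's inequality; compare [LP].

Index the entries of $b\in\mathbb M_n(Q)$ by $p\in F^2$, so that $\|b\|_2^2=\frac1n\sum_p\|b_p\|_2^2$. Given a scalar unitary $n^2\times n^2$ matrix $U=(U_{\ell p})$, put $\widehat b_\ell=\sqrt n\sum_pU_{\ell p}b_p$. By unitarity,
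$$
\operatorname{avg}_\ell\|\widehat b_\ell\|_2^2=\|b\|_2^2.\tag{6}
$$

**Lemma 2.** *If $z\in\mathbb M_n(Q)$ and $\|z\|\le1$, then $U$ can be chosen so that $\operatorname{avg}_\ell\|\widehat z_\ell\|_1\ge\|z\|_2^2/\sqrt2$.*

*Proof.* Take $U_{\ell p}=H_{\ell p}\zeta_p$. Here $H$ is the unitary Fourier matrix of size $n^2$, whose entries have modulus $1/n$, and the $\zeta_p$ are independent and uniform on the unit circle. Put
$$
C=\frac1n\sum_pz_p^*z_p,\qquad D=\frac1n\sum_pz_pz_p^*.
$$
These are the averages of the diagonal entries of $z^*z$ and of $zz^*$. So they are positive contractions of trace $\|z\|_2^2$.

The expectation of $\bar\zeta_a\zeta_b\bar\zeta_c\zeta_d$ is $1$ if $(a,c)=(b,d)$ or $(a,c)=(d,b)$, and is $0$ otherwise. Therefore
$$
\mathbb E\|\widehat z_\ell\|_4^4=\tau(C^2)+\tau(D^2)-\frac1{n^2}\sum_p\|z_p\|_4^4\le2\|z\|_2^2.
$$
Fix phases for which $\operatorname{avg}_\ell\|\widehat z_\ell\|_4^4\le2\|z\|_2^2$. By (6) and Hölder's inequality, applied to the average of the spectral distributions of the $|\widehat z_\ell|$,
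$$
\|z\|_2^6=\big(\operatorname{avg}_\ell\|\widehat z_\ell\|_2^2\big)^3
\le\big(\operatorname{avg}_\ell\|\widehat z_\ell\|_1\big)^2\operatorname{avg}_\ell\|\widehat z_\ell\|_4^4 .
$$
The lemma follows. ∎

### 3.3. A small perturbation detects any given element

Let $M$ be a II₁ factor with separable predual. Choose a sequence of mutually commuting unital copies of $\mathbb M_2(\mathbb C)$ in $M$, and let $R$ be the von Neumann algebra they generate.

**Proposition 3.** *Let $x,z\in M$ with $\|z\|\le1$, and let $\delta>0$. There is $x'\in M$ such that*
$$
\|x'-x\|_2<\delta,\qquad\|E_{W^*(R,x')}(z)\|_2\ge\|z\|_2^2/60.
$$

*Proof.* We may assume $z\ne0$. Let $n$ be a large power of $2$, and write $M=\mathbb M_n(Q)$ with the scalar matrices contained in $R$. Fix $U$ as in Lemma 2. Write
$$
x_p=u_p|x_p|,\qquad\widehat z_\ell=v_\ell|\widehat z_\ell|
$$
with $u_p,v_\ell$ unitaries in $Q$. Apply Lemma 1 to these unitaries, and define a random matrix $x'$ by
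$$
x'_p=u'_p\big(|x_p|+\tfrac1n\big).
$$

*The perturbation is small.* By Lemma 1,
$$
\mathbb E\,|u'_p-u_p|^2=2\operatorname{Re}\big(u_p^*(u_p-\mathbb Eu'_p)\big)\le\tfrac1n
$$
as operators. Hence $\mathbb E\|x'_p-x_p\|_2^2\le\frac2n\|x_p\|_2^2+\frac2{n^2}$, and so
$$
\mathbb E\|x'-x\|_2^2\le\frac2n\big(\|x\|_2^2+1\big).\tag{7}
$$

*The perturbation detects $z$.* The algebra $N=W^*(R,x')$ contains the scalar matrices. So $N=\mathbb M_n(Q_0)$ for a von Neumann subalgebra $Q_0\subset Q$, and $E_N$ acts entrywise as $E_{Q_0}$.

Each $x'_p$ lies in $Q_0$ and is invertible with polar part $u'_p$. Thus every $u'_p$, and hence every $w_\ell$, is a unitary in $Q_0$. By (6) for $b=E_N(z)$, and Cauchy–Schwarz,
$$
\|E_N(z)\|_2\ge\operatorname{avg}_\ell\|E_{Q_0}(\widehat z_\ell)\|_2\ge\operatorname{avg}_\ell|\tau(w_\ell^*\widehat z_\ell)|.
$$
Since $\tau(v_\ell^*\widehat z_\ell)=\|\widehat z_\ell\|_1$, Lemma 1 gives
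$$
\mathbb E\,|\tau(w_\ell^*\widehat z_\ell)|\ge\frac1{20}\Big|\tau\big(\mathbb E[w_\ell\mid A_\ell]^*\,\widehat z_\ell\big)\Big|\ge\frac1{40}\|\widehat z_\ell\|_1.
$$
Combining these estimates with Lemma 2, we get
$$
\mathbb E\,\|E_N(z)\|_2\ge\frac{\|z\|_2^2}{40\sqrt2}.\tag{8}
$$

By (7), the event $\|x'-x\|_2\ge\delta$ has probability tending to $0$ as $n\to\infty$. Its contribution to (8) also tends to $0$, because $\|E_N(z)\|_2\le1$. Since $40\sqrt2<60$, for large $n$ some outcome has both required properties. ∎

### 3.4. Baire's theorem

For $x\in M$ put
$$
r_1(x)=(\operatorname{Re}x+i)^{-1},\qquad r_2(x)=(\operatorname{Im}x+i)^{-1}.
$$
These maps take values in the unit ball of $M$, and they are $1$-Lipschitz for $\|\cdot\|_2$ by the resolvent identity. They therefore extend continuously to $L^2(M)$, still with values in the unit ball.

For $\xi\in L^2(M)$ and $b\in M$, define
$$
N(\xi)=W^*\big(R,r_1(\xi),r_2(\xi)\big),\qquad d_b(\xi)=\|b-E_{N(\xi)}(b)\|_2.
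$$
Note that $N(x)=W^*(R,x)$ for $x\in M$. The function $d_b$ is upper semicontinuous. Indeed, it is the infimum of the continuous functions $\xi\mapsto\|b-f(r_1(\xi),r_2(\xi))\|_2$, where $f$ ranges over the noncommutative $*$-polynomials with coefficients in $R$.

Fix $b$ with $\|b\|\le\frac12$ and a nonempty open set $V\subset L^2(M)$. We claim that $\alpha=\inf_{V\cap M}d_b$ is zero.

Take any $x\in V\cap M$, and put $a=E_{N(x)}(b)$ and $z=b-a$. Then $\|z\|\le1$ and $\|z\|_2=d_b(x)\ge\alpha$. Proposition 3 and Pythagoras' theorem give $x_j\in V\cap M$ with $\|x_j-x\|_2\to0$ and
$$
d_z(x_j)^2\le d_b(x)^2-\alpha^4/3600.
$$
Since $d_a(x)=0$, upper semicontinuity gives $d_a(x_j)\to0$. From $\alpha\le d_b(x_j)\le d_a(x_j)+d_z(x_j)$ we obtain
$$
\alpha^2\le d_b(x)^2-\alpha^4/3600.
$$
Taking the infimum over $x\in V\cap M$ shows that $\alpha=0$.

Thus each set $\{\xi:d_b(\xi)<1/k\}$ is open and dense in $L^2(M)$. Let $k$ run through the positive integers, and let $b$ run through a countable $\|\cdot\|_2$-dense subset of the ball of radius $\frac12$ in $M$. Baire's theorem gives a vector $\xi$ lying in all these sets. Hence $N(\xi)=M$.

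Finally, $R$ is singly generated. To see this, let $\sigma_j,\rho_j$ be self-adjoint unitaries generating the $j$th copy of $\mathbb M_2(\mathbb C)$. The map $(t_j)\mapsto\sum_j3^{-j}t_j$ is continuous and injective on $\{\pm1\}^{\mathbb N}$. So functional calculus recovers every $\sigma_j$ and $\rho_j$ from the real and imaginary parts of $\sum_j3^{-j}(\sigma_j+i\rho_j)$.

This element, together with $r_1(\xi)$ and $r_2(\xi)$, generates $M$. So $g(M)\le3$ for *every* II₁ factor with separable predual, and in particular $g(M_s)\le3$ for all $s>0$. By (4), $\mathcal G(M)=\mathcal G_{\rm sa}(M)=0$. Part 1 of Theorem A, with $n=1$, now gives two self-adjoint generators. ∎

## References

[BDJ] N. P. Brown, K. J. Dykema and K. Jung, *Free entropy dimension in amalgamated free products*, arXiv:math/0609080.

[DP] R. G. Douglas and C. Pearcy, *Von Neumann algebras with a single generator*, Michigan Math. J. 16 (1969), 21–26.

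[DSSW] K. Dykema, A. Sinclair, R. Smith and S. White, *Generators of II₁ factors*, Oper. Matrices 2 (2008), 555–582; arXiv:0706.1953.

[LP] F. Lust-Piquard and G. Pisier, *Non commutative Khintchine and Paley inequalities*, Ark. Mat. 29 (1991), 241–260.

[O] OpenAI, *Relative generation and the generator problem for finite factors*, preprint dated 23 September 2026, github.com/openai/math, result 296.

[P] S. Popa, *Tight decomposition of factors and the single generation problem*, arXiv:1910.14653.

[S] J. Shen, *Singly generated II₁ factors*, arXiv:math/0511327.

[W] W. Wogen, *On generators for von Neumann algebras*, Bull. Amer. Math. Soc. 75 (1969), 95–99.
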